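# Energetic cooling with all trap levels: exact collision kernel and relaxation law above and below the BEC transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ergodic kinetic equations of a Bose gas in a three-dimensional isotropic harmonic trap are studied with no cutoff on the energy levels, both with and without the Bogoliubov approximation. We obtain their collision kernel in closed form. We prove that it lies between $2/\pi$ and $1$ times the degeneracy of the lowest level involved, and that it approaches the lower value exponentially in the energy transfers. We then prove convergence to equilibrium for all data with an exponentially decaying tail, given a condensate seed and a subcritical energy in the Bogoliubov case. After every step of energetic cooling, the distance to equilibrium is $\exp[-(4+o(1))\sqrt{N\tau/(\pi T_*)}]$, where $T_*$ is the temperature of the high-energy tail. Thermalization is therefore never exponential.

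## I. Introduction

Condensates of dilute atomic gases have been produced since 1995 [1] by combining two operations. Energy is taken out of a trapped cloud, and elastic collisions restore a thermal distribution. The second operation is commonly described by a quantum Boltzmann equation in the ergodic approximation, where states of equal energy have equal populations [2–4].

Camacho-Guardian, Mendoza-López, Romero-Rochín and Paredes [5] derived two such equations for the harmonic trap. One is meant for temperatures above $T_c$, and the other treats the ground state in the Bogoliubov approximation. They used them to simulate energetic cooling, in which atoms are moved to lower levels and none is lost. The bottleneck was the collision kernel. They computed it up to level 40 and estimated that level 100 would take $9\times10^9$ seconds.

The usual alternative is to take the kernel proportional to the degeneracy of the lowest level in the collision. This rule holds for a classical gas [2]. Holland, Williams and Cooper [3] found numerically that it works well for quantized levels too, and later simulations adopted it [4]. We know of no exact expression for the quantum kernel, and of no error bound for the rule.

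Rigorous results on relaxation concern other settings. Craciun and Tran [6] proved exponential convergence for finitely many modes at fixed condensate density. For the uniform gas, Cai and Lu [7] obtained an algebraic rate, and Luo and Liu [8] recently extended condensation and strong convergence to a wider class of interactions. Stretched-exponential upper bounds are known for classical gases with soft potentials [9], and in some cases the power of time in the exponent is known to be optimal [10].

Here we calculate the kernel exactly for all levels and prove the minimum-degeneracy rule with optimal constants. With this kernel we determine the relaxation law of both nonlinear equations of Ref. [5], with upper and lower bounds that agree even in the constant of the exponent.

Section II contains the equations and the calculation of the kernel. Section III proves the relaxation law and applies it to the cooling protocol. Section IV discusses the scope of the results.

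## II. Quantum Boltzmann equations with the exact kernel

We use oscillator units with $k_B=1$. Level $a=0,1,\dots$ has energy $a$ and degeneracy $g_a=(a+1)(a+2)/2$, and $n_a$ is the occupation of each of its states. Let $P_a(x,y)$ be the projector onto this level, and let $V_{\vec i\vec j\vec k\vec l}$ be the integral of the product of four real oscillator eigenfunctions. The ergodic kernel, normalized to $K_{0000}=1$, is

$$K_{abcd}=(2\pi)^3\sum V_{\vec i\vec j\vec k\vec l}^2=(2\pi)^3\iint P_aP_bP_cP_d\,d^3x\,d^3y. \tag{1}$$

The sum runs over the states of the four levels. In a suitably scaled time $\tau$, both kinetic equations read

$$g_a\dot n_a=\sum_{\substack{b,c,d\\a+b=c+d}}K_{abcd}\left[\hat n_a\hat n_bn_cn_d-n_an_b\hat n_c\hat n_d\right],\qquad \hat n_a=\sigma_a+n_a. \tag{2}$$

Here $\sigma_a=1$ for $a\ge1$. The choice $\sigma_0=1$ gives the ordinary equation. The choice $\sigma_0=0$ replaces $1+n_0$ by $n_0$ and gives the Bogoliubov equation. (In Ref. [5] the four-level term is misprinted, with the opposite sign and a squared kernel.)

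### A. The kernel in closed form

We start from Mehler's formula, which has been used similarly for the interaction energy of trapped fermions [11]:

$$\sum_at^aP_a(x,y)=[\pi(1-t^2)]^{-3/2}\exp\Big(-\frac{u|x+y|^2}{4}-\frac{|x-y|^2}{4u}\Big),\qquad u=\frac{1-t}{1+t}.$$

Inserting four copies in Eq. (1), the Gaussian integrals give $64\big[\prod_i(1-t_i^2)\sum_iu_i\sum_iu_i^{-1}\big]^{-3/2}$. In terms of the elementary symmetric polynomials $e_j$ of $t_1,\dots,t_4$,

$$\prod_i(1\pm t_i)\sum_iu_i^{\pm1}=4(1-e_4)\pm2(e_1-e_3).$$

Therefore

$$\sum_{a,b,c,d}K_{abcd}\,t_1^at_2^bt_3^ct_4^d=\Delta^{-3/2},\qquad \Delta=(1-e_4)^2-\tfrac14(e_1-e_3)^2. \tag{3}$$

Write $\Delta=\sum_\gamma\Delta_\gamma t^\gamma$ in multi-index notation and apply $\Delta\sum_it_i\partial_{t_i}$ to Eq. (3). This gives

$$|\alpha|K_\alpha=-\sum_{0\ne\gamma\le\alpha}\big(|\alpha|+\tfrac12|\gamma|\big)\Delta_\gamma K_{\alpha-\gamma}. \tag{4}$$

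The number of terms is bounded, so the whole kernel up to level $\mathcal N$ takes $O(\mathcal N^4)$ rational operations. The first values include $K_{1010}=3/4$, $K_{2011}=21/32$ and $K_{1111}=45/16$.

Equation (2) needs only the part $\mathcal K$ of the series (3) with $a+b=c+d$. Split $e_1-e_3=Y_++Y_-$, where

$$Y_+=t_1+t_2-t_1t_2(t_3+t_4),\qquad Y_-=t_3+t_4-t_3t_4(t_1+t_2).$$

Every monomial of $Y_\pm$ has $a+b-c-d=\pm1$. Hence only the term $\binom{2j}{j}(Y_+Y_-)^j$ of $(Y_++Y_-)^{2j}$ contributes. With $q=e_4$, the binomial series gives

$$\mathcal K=\frac{\Phi(z)}{(1-q)^3},\qquad \Phi(z)={}_2F_1(\tfrac32,\tfrac12;1;z),\qquad z=\frac{Y_+Y_-}{(1-q)^2}.$$

Put $x_1=t_1t_3$, $x_2=t_2t_4$, $x_3=t_1t_4$ and $x_4=t_2t_3$, so that $x_1x_2=x_3x_4=q$. Multiplying out shows that $(1-q)^2-Y_+Y_-=\prod_i(1-x_i)$. Thus

$$1-z=\xi\eta,\qquad \xi=\frac{(1-x_1)(1-x_2)}{1-x_1x_2},\qquad \eta=\frac{(1-x_3)(1-x_4)}{1-x_3x_4}. \tag{5}$$

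By Euler's transformation, $(1-z)\Phi(z)={}_2F_1(-\frac12,\frac12;1;z)=\frac2\pi\mathsf E(z)$, where $\mathsf E(z)=\int_0^{\pi/2}\sqrt{1-z\sin^2\vartheta}\,d\vartheta$ is the complete elliptic integral. We arrive at

$$\boxed{\ \mathcal K=\frac2\pi\,\frac{\mathsf E(z)}{(1-q)\prod_i(1-x_i)}\ } \tag{6}$$

Collisions with the condensate correspond to $t_2=0$, where $\mathcal K=\Phi(x_3+x_1(1-x_3))$. Expanding in $x_1$ and using Euler's transformation once more, we find

$$K_{k+l,0,k,l}=\prod_{i=1}^k\Big(1-\frac1{4i^2}\Big)\sum_{j=0}^l\frac{(-\frac12)_j(\frac12)_j}{j!\,(k+1)_j}, \tag{7}$$

where $(\cdot)_j$ is the rising factorial.

### B. The minimum-degeneracy rule

Up to symmetry, every collision has the form $(a,b,c,d)=(r+k+l,\,r,\,r+k,\,r+l)$. Here $r$ is the lowest level, $a$ is the highest, and $k,l\ge0$ are the energy transfers.

**Theorem 1.** *For $a\ge1$,*

$$\frac2\pi<\frac{K_{abcd}}{g_r}\le\frac2\pi+\Big(1-\frac2\pi\Big)e^{-kl/(6a)}. \tag{8}$$

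*Moreover, $K_{abcd}/g_r\to2/\pi$ as $a\to\infty$, uniformly in the other levels.*

Since $K_{0000}=g_0$, both constants in $\frac2\pi g_r<K\le g_r$ are optimal. The proof writes the correction to the rule as a positive integral, by means of the identity

$$\Phi(1-\xi\eta)=\frac{2}{\pi\xi\eta}+\int_0^\infty\!\!\int_0^\infty\frac{\Omega(uv)\,du\,dv}{(u+\xi)(v+\eta)},\qquad \xi,\eta>0. \tag{9}$$

Here $\Omega(w)=2\pi^{-3}w^{-1/2}\mathsf E(1-1/w)$ for $w\ge1$, and $\Omega(w)=0$ for $w<1$.

*Proof of Eq. (9).* Let $0<\operatorname{Re}s<\frac12$. Termwise integration and Gauss's summation formula give

$$\int_0^\infty\Omega(w)w^{s-1}dw=\frac{{}_2F_1(-\frac12,\frac12;\frac32-s;1)}{\pi^2(\frac12-s)}=\frac{\Gamma(\frac12-s)\Gamma(\frac32-s)}{\pi^2\,\Gamma(1-s)\Gamma(2-s)}.$$

By scaling, the double integral in Eq. (9) depends only on $\zeta=\xi\eta$. Its Mellin transform in $\zeta$ is the last expression times $\Gamma(s)^2\Gamma(1-s)^2$, namely

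$$m(s)=-\pi^{-2}\,\Gamma(s)\Gamma(s-1)\Gamma(\tfrac12-s)\Gamma(\tfrac32-s).$$

Barnes' representation [12] states that $\Phi(1-\zeta)=(2\pi i)^{-1}\int m(s)\zeta^{-s}ds$, along a path with the poles $1,0,-1,\dots$ on its left and $\frac12,\frac32,\dots$ on its right. Moving this path to $\operatorname{Re}s=\frac14$ crosses only the pole $s=1$, whose residue is $2/(\pi\zeta)$. Mellin inversion now gives Eq. (9).

*The exact correction.* Define coefficients $\rho_u(i,j)$ by

$$\sum_{i,j}\rho_u(i,j)x^iy^j=\frac1{(1-x)(1-y)+u(1-xy)}=\sum_i\frac{x^i\phi(y)^i}{1+u-y}, \tag{10}$$

where $\phi(y)=1-u+u^2/(1+u-y)$. All Taylor coefficients of $\phi$ are positive, the first being $1/(1+u)$, and $\phi(1)=1$. In particular $\rho_u>0$.

The monomials in the $x_i$ that equal $t_1^at_2^bt_3^ct_4^d$ are $x_1^{i+k}x_2^ix_3^{j+l}x_4^j$ with $i+j=r$. Insert Eqs. (5) and (9) in $\mathcal K$. Two of the three factors $(1-q)^{-1}$ are absorbed in the denominators of Eq. (9), and the third extends the sum to $i+j\le r$. There are $g_r$ such pairs, so

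$$K_{abcd}=\frac2\pi g_r+\sum_{i+j\le r}\iint\Omega(uv)\,\rho_u(i+k,i)\,\rho_v(j+l,j)\,du\,dv. \tag{11}$$

This proves the lower bound. It also shows that the minimum-degeneracy rule amounts to replacing $\mathsf E(z)$ by $\mathsf E(1)=1$ in Eq. (6).

*Upper bound.* Setting $\xi=\eta=1$ in Eq. (9) shows that the measure $\Omega(uv)\,du\,dv/[(1+u)(1+v)]$ has mass $1-2/\pi$. The coefficients of $1/(1+u-y)$ are at most $1/(1+u)$, so

$$(1+u)\rho_u(i+k,i)\le\phi(y)^{i+k}y^{-i},\qquad 0<y\le1. \tag{12}$$

Taking $y=1$ bounds the left side by 1, which settles the case $kl=0$.

For $kl>0$, note that $uv\ge1$ forces $u\ge l/k$ or $v\ge k/l$. By symmetry we treat the first case. Take $y=1-\epsilon$ with $\epsilon=l/(2a)$. Then

$$\phi(y)=1-\frac{u\epsilon}{u+\epsilon},\qquad \frac{\phi(y)}y=1+\frac{\epsilon^2}{(u+\epsilon)(1-\epsilon)},\qquad \frac{i}{1-\epsilon}\le a.$$

The right side of Eq. (12) is thus at most $\exp[-\epsilon(ku-a\epsilon)/(u+\epsilon)]$. This decreases with $u$, and at $u=l/k$ it equals $\exp[-kl/(4a+2k)]\le e^{-kl/(6a)}$. Equation (8) follows.

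*The limit.* Cauchy's formula gives $\rho_u(i,j)\le(2\pi u)^{-1}\int_{-\pi}^\pi|\phi(e^{\mathrm i\vartheta})|^id\vartheta$. This tends to zero as $i\to\infty$, because $|\phi|<1$ for $\vartheta\ne0$. By dominated convergence, a term of Eq. (11) tends to zero as $i+j+k+l\to\infty$. For fixed $J$, the fraction of terms with $i+j+k+l\le J$ is at most $g_J/g_{a-J}$, which vanishes as $a\to\infty$. ∎

## III. Analysis of the cooling process

Let $N=\sum g_an_a$ and $E=\sum ag_an_a$. Let $X_p$ be the space with norm $\|f\|_p=\sum g_a(1+a)^p|f_a|$. We consider initial data with $E>0$ and $0\le n_a(0)\le Ce^{-\theta_0a}$ for some $\theta_0>0$.

The equilibrium $\bar n$ with the same $N$ and $E$ depends on the equation.

- For $\sigma_0=1$ it is $\bar n_a=1/(e^{\beta(a-\mu)}-1)$ with $\mu<0$.
- For $\sigma_0=0$ it is $\bar n_a=1/(e^{\beta a}-1)$ for $a\ge1$, with $\beta$ fixed by $E$. The condensate is $\bar n_0=N-N_c$, where $N_c=\sum_{a\ge1}g_a\bar n_a$. In this case we assume $N>N_c$ and $n_0(0)>0$.

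Following Bobylev's notion of a tail temperature [13], we define

$$\beta_*=\frac1{T_*}=\inf_{\tau\ge0}\ \liminf_{a\to\infty}\frac1a\log\frac1{n_a(\tau)}. \tag{13}$$

**Theorem 2.** *Under these assumptions, Eq. (2) has a unique global solution in $X_0$, and $0<\beta_*\le\beta$. If $\beta_*<\beta$, then*

$$\boxed{\ \lim_{\tau\to\infty}\frac{\log\|n(\tau)-\bar n\|_0}{\sqrt\tau}=-4\sqrt{\frac{N}{\pi T_*}}\ } \tag{14}$$

*If $\beta_*=\beta$, the upper limit is at most this value.*

The mechanism is that an atom in a high level $a$ collides at the rate $\nu/a$, with $\nu=4N/\pi$. The surviving excess population is of order $e^{-\beta_*a-\nu\tau/a}$, whose maximum over $a$ is $e^{-2\sqrt{\beta_*\nu\tau}}$. Subsections A–C give the proof. Constants $C$ may depend on the solution and on fixed parameters, but not on $a$ or $\tau$.

### A. Approach to equilibrium

*Existence and collision rate.* Put $F_{ab}=\sigma_a\sigma_b+\sigma_an_b+\sigma_bn_a\le1+2N$. The quartic terms in Eq. (2) cancel, leaving

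$$g_a\dot n_a=G_a-\ell_an_a,\qquad G_a=\sum KF_{ab}n_cn_d,\qquad \ell_a=\sum KF_{cd}n_b. \tag{15}$$

Theorem 1 gives

$$\sum_{c+d=a+b}K_{abcd}\le(a+b+1)g_{\min(a,b)}\le\frac{8g_ag_b}{a+b+1}. \tag{16}$$

Hence Eq. (15) is a differential equation with a continuous polynomial right side in every $X_p$, $p\ge0$. Its gain–loss form preserves positivity, and the symmetry of $K$ conserves $N$ and $E$. Equation (16) also gives $\ell_a/g_a\le\Lambda:=8N(1+2N)$ and $\frac d{d\tau}\|n\|_p\le C\|n\|_p$. The solution is therefore unique and global.

The terms with $b<c<a$ give $\ell_a\ge\frac2\pi[(a-1)N-E]$. The limit in Theorem 1 gives $\ell_a\le(\frac2\pi+o(1))[(a+1)N+E]+2N^2$. Thus, uniformly over states with the given $N$ and $E$,

$$\frac{\ell_a}{g_a}=\frac{\nu+o(1)}a\quad(a\to\infty),\qquad \nu=\frac{4N}\pi. \tag{17}$$

*Filling of high levels.* We iterate the gain term, as is done for classical lower bounds [14]. Suppose $\hat n_0\ge\kappa>0$ on $[\tau,\tau+1]$. For $a,k\ge1$ and $0\le s\le1$ we claim

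$$n_{ka}(\tau+s)\ge xk^2\Big(\frac{c_1xs}{a^2}\Big)^{k-1},\qquad x=e^{-\Lambda}n_a(\tau),\quad c_1=\frac{\kappa e^{-\Lambda}}{45\pi}. \tag{18}$$

The case $k=1$ follows from $\dot n_a\ge-\Lambda n_a$. For $k\ge2$, keep the gain terms with $b=0$ and use $g_{ka}\le3k^2a^2$:

$$\dot n_{ka}\ge-\Lambda n_{ka}+\frac{2\kappa}{3\pi k^2a^2}\sum_{j=1}^{k-1}n_{ja}n_{(k-j)a}.$$

Induction proves the claim, since $\sum_jj^2(k-j)^2=(k^5-k)/30\ge k^4(k-1)/30$.

*Moments.* As for soft potentials [15], we bound a time average of the moments $M_p=\sum a^pg_an_a$. Symmetrization gives

$$\dot M_3=\tfrac32\sum KF_{cd}\,n_an_b\,(a+b)(ab-cd).$$

By Eq. (16), the terms with $ab$ contribute at most $12(1+2N)E^2$. Among those with $cd$, keep $b\le a$, $a\ge2$ and $c,d\ge(a+b)/4$. There $KF_{cd}\ge g_b/(2\pi)$, and the sum of $(a+b)cd$ over $c$ is at least a constant times $a^2g_a$. Hence $\dot M_3\le C-c_2M_2$ with $c_2>0$. The long-time average of $M_2$ is therefore at most some constant $C_1>0$.

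*Entropy.* Let $S=\sum\sigma_ag_ah(n_a)$, with $h(x)=(1+x)\log(1+x)-x\log x$. Use $h(x)\le\lambda x-\log(1-e^{-\lambda})$ with $\lambda=\sqrt{1+a}$. It shows that, on states with bounded $N+E$, the entropy is bounded and is continuous under convergence level by level.

Collisions between two atoms of an occupied excited level make $n_1>0$ for $\tau>0$. The same holds for $n_0$, by the seed assumption if $\sigma_0=0$. Equation (18) with $a=1$ then gives $\log(\hat n_k/n_k)=O(k)$, locally uniformly in $\tau>0$. We may therefore differentiate $S$ term by term:

$$\dot S=D=\tfrac14\sum K\,(W^+-W^-)\log(W^+/W^-)\ge0.$$

Here $W^+$ and $W^-$ are the two products in Eq. (2).

*Identification of the limit.* Put $\chi=0$ if $\sigma_0=1$. If $\sigma_0=0$, put

$$\chi=\frac{\dot n_0}{n_0}=\sum_{c,d\ge1}K_{0,c+d,c,d}\,[n_cn_d\hat n_{c+d}-n_{c+d}\hat n_c\hat n_d].$$

This function is continuous on $X_0$ and bounded along the solution. The upper limit of its time average is nonpositive, because $n_0\le N$. Since $D$ is integrable, for each $A>0$ there are times $\tau_j\to\infty$ at which

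$$\chi+M_2/A+jD\le2C_1/A.$$

Along these times $M_2$ is bounded and $D\to0$. A subsequence converges in $X_1$ to a state $n^\infty$ with the same $N$ and $E$, with $\chi\le2C_1/A$, and with $W^+=W^-$ for every collision.

If $\hat n_0^\infty>0$, the collisions $a+a\leftrightarrow c+d$ show that every level is occupied and that $n_a^\infty/\hat n_a^\infty$ is a geometric sequence. Thus $n^\infty=\bar n$, which is unique by strict concavity of $h$.

It remains to exclude $n_0^\infty=0$ when $\sigma_0=0$. The same reasoning leaves at most two such states with the given $N$ and $E$. In the first, only level 1 is occupied, and $\chi>0$. In the second, $n_a^\infty/\hat n_a^\infty=e^{-\alpha-\gamma a}$ for $a\ge1$.

Here $\alpha=0$ would give $N=N_c$. If $\alpha>0$, equality of the energies forces $\gamma<\beta$, so $n_a^\infty-\bar n_a$ has the sign of $a-a_0$ with $a_0=\alpha/(\beta-\gamma)>0$. Then

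$$0\le\sum_{a\ge1}g_a(a-a_0)(n_a^\infty-\bar n_a)=-a_0(N-N_c),$$

which is false. Hence $\alpha<0$, and every term of $\chi$ is positive. Both states are excluded by taking $A$ large.

Consequently $S(n(\tau))$ increases to $S(\bar n)$. By the conservation laws,

$$S(\bar n)-S(n)=\sum\sigma_ag_a\,[h(\bar n_a)+h'(\bar n_a)(n_a-\bar n_a)-h(n_a)].$$

Every term is nonnegative, so $n_a\to\bar n_a$ for $a\ge1$. Scheffé's lemma and conservation of $E$ and $N$ then give $n(\tau)\to\bar n$ in $X_1$.

### B. Temperature of the tail

We first prove $\beta_*>0$ with a barrier, a method used for classical gases in Ref. [16]. Let $B_a=\epsilon\theta^3e^{-\theta a}$ with $0<\theta\le1$. Put $\tilde n_a=\min(n_a,B_a)$ for $a>1/\theta$, and $\tilde n_a=n_a$ otherwise. Let $G_a^+(n)=(1+2N)\sum Kn_cn_d$, which is at least $G_a$.

Take $a>A/\theta$ with $A\ge2$, and order the levels so that $c\ge d$. Then $c>1/\theta$ and $\tilde n_c\le B_ae^{\theta(d-b)}$. Use $K\le g_d$ for $d\le1/\theta$ and $K\le g_b$ otherwise. This gives

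$$G_a^+(\tilde n)\le CB_a\sum_be^{-\theta b}\big[N+\epsilon\theta^3g_b(a+b+1)\big]\le C(A^{-1}+\epsilon)\,aB_a,$$

with $C$ depending only on $N$. Fix $A$ large and $\epsilon$ small, so that this is at most $\ell_aB_a$.

The orbit is relatively compact in $X_1$, so $\sup_\tau a^3n_a(\tau)\to0$ as $a\to\infty$. For small $\theta$ we therefore have $n_a(\tau)\le B_a$ for $1/\theta<a\le A/\theta$ at all times. We also have $n_a(0)\le B_a$ for all $a>1/\theta$.

Wherever $n_a>\tilde n_a$, it follows that $g_a\dot n_a\le G_a^+(n)-G_a^+(\tilde n)$. Summing and using Eq. (16) gives $\frac d{d\tau}\|n-\tilde n\|_0\le C\|n-\tilde n\|_0$. Hence $n=\tilde n$ at all times, and $\beta_*\ge\theta>0$.

Next, $\hat n_0$ is positive and has a positive limit, so Eq. (18) holds with a single $\kappa$ at all times. Taking $s=1$ and $k\to\infty$ in it gives $c_1x/a^2\le e^{-\beta_*a}$. That is,

$$n_a(\tau)\le Ca^2e^{-\beta_*a}\qquad(a\ge1,\ \tau\ge0). \tag{19}$$

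In particular $\beta_*\le\beta$, and $n(\tau)\to\bar n$ in every $X_p$.

Conversely, let $\theta_1>\beta_*$. By Eq. (13), at some time there is a level $a_1$ with $c_1x/a_1^2\ge e^{-\theta_1a_1}$. Equation (18) then provides a time $\tau_1$ and a constant $c_3>0$ such that

$$n_a(\tau_1)\ge c_3e^{-\theta_1a}\qquad\text{for all positive multiples $a$ of $a_1$.} \tag{20}$$

### C. Rate of thermalization

Write $\delta=n-\bar n$ and $\delta^-=\max(-\delta,0)$. Then

$$g_a\dot\delta_a=-\ell_a(n)\delta_a+R_a,\qquad R_a=G_a(n)-G_a(\bar n)-[\ell_a(n)-\ell_a(\bar n)]\,\bar n_a.$$

With $(U_\gamma f)_a=\sum_ce^{-\gamma(a-c)_+}f_c$, we claim

$$|R_a|\le C(U_\gamma|\delta|)_a+Ce^{-\gamma a}\|\delta\|_0\qquad(0<\gamma<\beta_*), \tag{21}$$

$$R_a\ge-C(U_\gamma\delta^-)_a-Ce^{-\gamma a}\|\delta\|_0\qquad(0<\gamma<\beta). \tag{22}$$

Indeed, since $K\le g_d$, a change of $n_c$ in $G_a$ is multiplied by at most $C\sum_{d\ge(a-c)_+}g_d(n_d+\bar n_d)$. By Eq. (19) this is at most $Ce^{-\gamma(a-c)_+}$. The change of $F_{ab}$ is at most $2\|\delta\|_0$, and it is multiplied by $\sum Kn_cn_d\le Ce^{-\gamma a}$. Finally, $|\ell_a(n)-\ell_a(\bar n)|\le Cg_a\|\delta\|_0$ by Eq. (16). This proves Eq. (21).

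For Eq. (22), use $G_a(n)\ge G_a(\bar n-\delta^-)$ and repeat the estimate, now with two states bounded by $\bar n$.

*A weighted estimate.* Suppose that $f\ge0$ and $y\ge\|f\|_0$ satisfy, for almost every $\tau$,

$$g_a\dot f_a\le-\ell_af_a+C(U_\gamma f)_a+Ce^{-\gamma a}y.$$

Fix $\theta<\gamma$ and $0<\nu'<\nu$. Take a weight $w_a=(1+a)^pe^{\psi_a(\tau)}$ with

$$0\le\psi_{a+1}-\psi_a\le\theta,\qquad \dot\psi_a\le\frac{\nu'}{1+a},$$

for which $\sum g_aw_af_a$ is locally bounded in time. Then, for all sufficiently large $p$,

$$\frac d{d\tau}\sum g_aw_af_a+\frac{\nu-\nu'}2\sum\frac{g_aw_af_a}{1+a}\le Cw_0\,y. \tag{23}$$

To see this, note that the coefficient of $f_c$ in $\sum_aw_a(U_\gamma f)_a$ is at most

$$w_c\Big[\frac{1+c}{p+1}+\sum_{j\ge0}(1+j)^pe^{-(\gamma-\theta)j}\Big].$$

Choose $p$ large. By Eq. (17), the loss term then dominates this contribution, the derivative of the weight and the second term of Eq. (23), for all but finitely many $c$. For the remaining levels $w_c\le Cw_0$. Also $\sum w_ae^{-\gamma a}\le Cw_0$. This proves Eq. (23).

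*Control of the low levels.* We claim that, for large $p$ and every $\epsilon>0$, there is $s>0$ such that for all large $\tau$

$$\|\delta(\tau+s)\|_0\le\epsilon\|\delta(\tau)\|_{p-1}+\epsilon\|\delta(\tau+s)\|_{p-1}. \tag{24}$$

The linearization of Eq. (2) at $\bar n$ is

$$g_a(Lf)_a=-\sum K\,W^-(\bar n)\,(\varphi_a+\varphi_b-\varphi_c-\varphi_d),\qquad \varphi_a=\frac{\sigma_af_a}{\bar n_a(1+\bar n_a)}.$$

It is symmetric and nonpositive in the Hilbert space with squared norm $\sum g_af_a\varphi_a$, and it is bounded there by Eq. (16). When $\sigma_0=0$ we omit from this space the component $f_0$, which does not act on the others.

The null vectors have $\varphi_a$ affine in $a$, and proportional to $a$ when $\sigma_0=0$. The projection $\mathcal P$ onto them therefore depends only on the number and energy of $f$, and $\mathcal P\delta=0$. By the spectral theorem, $(e^{sL}f)_a\to(\mathcal Pf)_a$ as $s\to\infty$, for $a\ge1$ and finitely supported $f$.

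We extend this convergence by the splitting method of Ref. [17]. Let $\Pi$ be the restriction to the levels $a\le M$, and put $L_0=L-M\Pi$. The operator $L$ obeys the analogue of Eq. (21). Apply Eq. (23) to $|e^{sL_0}f|$, with $\psi=0$ and a large exponent $p_0\ge2$. For large $M$, the extra damping and half of the second term absorb the right side. Hence

$$\sup_s\|e^{sL_0}f\|_{p_0}+\int_0^\infty\|e^{sL_0}f\|_0\,ds\le C\|f\|_{p_0}.$$

In Duhamel's formula,

$$e^{sL}f=e^{sL_0}f+M\int_0^se^{(s-t)L}\,\Pi e^{tL_0}f\,dt,$$

the source has a fixed finite support, and $e^{(s-t)L}$ contracts the Hilbert norm. So $|(e^{sL}f)_a|\le C_a\|f\|_{p_0}$ for each $a\ge1$, uniformly in $s$.

The unit ball of $X_{p-1}$ is compact in $X_{p_0}$ when $p-1>p_0$. Therefore $(e^{sL}f-\mathcal Pf)_a\to0$ uniformly on that ball. For fixed $s$, moreover, $\delta(\tau+s)-e^{sL}\delta(\tau)=O(\|\delta(\tau)\|_0^2)$ in $X_0$. Finally, conservation of $N$ gives

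$$\|\delta\|_0\le2\sum_{1\le a\le J}g_a|\delta_a|+\frac2J\|\delta\|_{p-1}.$$

Taking $J$, then $s$, then $\tau$ large proves Eq. (24).

*Upper bound.* Fix $0<\theta<\gamma<\beta_*$ and $\nu'<\nu$, and choose

$$\psi_a(\tau)=\min_{x\ge1+a}\Big(\theta x+\frac{\nu'\tau}x\Big).$$

This weight is admissible, and $w_0=e^{2\sqrt{\theta\nu'\tau}}$ for large $\tau$. Put $I(t)=\int_0^tw_0\|\delta\|_{p-1}\,d\tau$. Equation (23), with $f=|\delta|$ and $y=\|\delta\|_0$, gives

$$w_0(t)\|\delta(t)\|_0+\frac{\nu-\nu'}2I(t)\le C+C\int_0^tw_0\|\delta\|_0\,d\tau.$$

For fixed $s$ we have $w_0(\tau+s)\le2w_0(\tau)$ at late times. By Eq. (24), the last integral is therefore at most $C_\epsilon+3\epsilon I(t)$. Choosing $\epsilon$ small, we obtain

$$\sup_\tau w_0\|\delta\|_0+\int_0^\infty w_0\|\delta\|_0\,d\tau<\infty. \tag{25}$$

Letting $\theta\to\beta_*$ and $\nu'\to\nu$ gives the upper bound in Theorem 2, since $2\sqrt{\beta_*\nu}=4\sqrt{N/(\pi T_*)}$.

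*Lower bound.* Now let $\theta<\beta_*<\theta_1<\theta_2<\gamma<\beta$. Take $\nu'$ so close to $\nu$ that

$$\theta(\nu-\nu')/\nu'<\theta_2-\theta_1. \tag{26}$$

The deficit $\delta^-$ is bounded by $\bar n$, so it admits the steeper weight $\tilde\psi_a=\psi_a+(\theta_2-\theta)a$, which has the same $w_0$. By Eq. (22), we may apply Eq. (23) with $f=\delta^-$ and $y=\|\delta\|_0$. Together with Eq. (25), it gives $\sum_ce^{\tilde\psi_c}\delta_c^-\le C$ at all times. Since $\tilde\psi_a-\tilde\psi_c\le\gamma(a-c)_+$, Eqs. (22) and (25) now yield

$$\dot\delta_a\ge-(\ell_a/g_a)\,\delta_a-Ce^{-\tilde\psi_a}.$$

For large $t$, let $a$ be the least multiple of $a_1$ with $a\ge\sqrt{\nu't/\theta}$. Then $\tilde\psi_a(\tau)\ge\theta_2a+\nu'\tau/(1+a)$ for all $\tau\le t$. Equation (20) gives $\delta_a(\tau_1)\ge\frac12c_3e^{-\theta_1a}$. Integrating from $\tau_1$ to $t$ and using Eq. (17), we find

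$$\delta_a(t)\exp\Big(\int_{\tau_1}^t\frac{\ell_a}{g_a}d\tau\Big)\ge\tfrac12c_3e^{-\theta_1a}-Ct\,e^{-\theta_2a+(\nu-\nu'+o(1))t/a}.$$

Since $t/a\le\theta a/\nu'$, the last term is negligible by Eq. (26). Hence

$$\liminf_{t\to\infty}\frac{\log\|\delta(t)\|_0}{\sqrt t}\ge-\theta_1\sqrt{\nu'/\theta}-\nu\sqrt{\theta/\nu'}.$$

Letting $\nu'\to\nu$ and $\theta,\theta_1\to\beta_*$ completes the proof of Theorem 2. ∎

### D. Energetic cooling protocol

In the protocol of Ref. [5], a pulse moves every excited atom down by one level:

$$n_0'=n_0+3n_1,\qquad g_an_a'=g_{a+1}n_{a+1}\quad(a\ge1).$$

The gas then thermalizes, and the pulse is repeated. Let $\bar n^{(j)}$ be the equilibrium before pulse $j$, with temperature $T_j$ and energy $E_j$. The state after the pulse satisfies the assumptions of Theorem 2, and

$$E_{j+1}=E_j-\big(N-\bar n_0^{(j)}\big).$$

The energies are positive and decreasing, so their differences tend to zero. Thus $\bar n_0^{(j)}\to N$ and $T_j\to0$.

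Each step lowers the temperature. This is clear for $\sigma_0=0$. For $\sigma_0=1$, two Bose–Einstein distributions with equal $N$ cross once, so the hotter one has the larger energy. The pulse leaves the decay exponent of the tail unchanged, so $T_*\ge T_j>T_{j+1}$. The exact law (14) therefore holds after every pulse. In particular,

$$\|n(\tau)-\bar n^{(j+1)}\|_0\ge\exp\Big[-(4+o(1))\sqrt{\frac{N\tau}{\pi T_j}}\Big]. \tag{27}$$

This bound is attained at all sufficiently late stages. To see this, let $x=e^{-1/T_j}$ be small. After the pulse, $n_a\le4x^{a+1}$ for $a\ge1$, and $E=O(x^2)$. Repeat the barrier argument with $B_a=x^{a+1/2}$ for $a\ge1$. Level 1 stays below the barrier because $n_1\le E/3$.

For $a\ge2$, omit the collisions $a+0\to a+0$, whose gain and loss cancel. The remaining terms obey

$$G_a^+(\tilde n)\le C\sqrt x\,aB_a,\qquad \ell_a\ge\tfrac2\pi[(a-1)N-E],$$

with $C$ depending only on $N$. The barrier therefore holds for small $x$. Hence $T_*=T_j$, and Eq. (27) becomes an equality.

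## IV. Final remarks

We have obtained the ergodic collision kernel of the harmonic trap for all levels. Equations (4), (6) and (7) replace its numerical tabulation. Theorem 1 explains why the minimum-degeneracy rule is accurate and bounds its error.

With this kernel we have determined the long-time behavior of both kinetic equations. The Bogoliubov equation relaxes from any positive condensate seed when $N>N_c$. The ordinary equation relaxes to a Bose–Einstein distribution at every temperature, so at finite $N$ its solutions do not break down below $T_c$.

After a cooling pulse, both equations follow the stretched-exponential law (14). The excess population that sets this rate lies near level $\sqrt{4NT_*\tau/\pi}$, which eventually passes any fixed cutoff. This is why the law differs from the exponential decay found for finitely many modes [6].

The results have three limits. They take the Born, Markov and ergodic approximations as given. The limit in Eq. (14) is taken at fixed $N$, and no uniformity in $N$ is claimed. Finally, $T_*$ is evaluated only at late cooling stages. At earlier stages we have shown that it is finite and at least $T_j$.
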